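# Secret-key capacity of rotational-invariant quantum key distribution with on-demand photons

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum Key Distribution (QKD) between moving platforms benefits from photonic states that need no shared reference frame. A recent experiment encoded quantum dot photons in a rotational-invariant hybrid qubit, which carries at most one secret bit per photon. Here we determine the highest key rate that any alignment-free single-photon protocol can reach over a diffraction-limited link. We attain it with a prepare-and-measure protocol that is composably secure against general attacks. At every distance, this rate exceeds those of the hybrid qubit and of the known radial-mode qudits. For a large Fresnel number product $D$ it equals $\log_2(4\sqrt D/\pi)+o(1)$ bits per photon. For small $D$ we also treat pulses of up to $n$ photons, whose capacity is $n\log_2(1+1/n)D^2/4$ to leading order. In that regime, an ideal single-photon emitter reaches more than 69% of the rate available to any source of bounded photon number.

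## I. Introduction

QKD allows two distant parties, Alice and Bob, to establish a key whose secrecy rests on quantum mechanics [1]. Quantum dots are attractive sources for this task because they emit single photons on demand. In free space the information is usually stored in polarization, so the two stations must remain aligned. Reference-frame-independent protocols remove this requirement when the relative angle varies slowly [2].

The Orbital Angular Momentum (OAM) of light offers a passive solution that works for any motion. Hybrid qubits, in which spin and OAM cancel, were proposed in Ref. [3], realized with Q-plates in Ref. [4] and used for free-space QKD in Ref. [5]. Barigelli *et al.* [6] combined them with a quantum dot source and measured an average error rate of 4.04%, approximately constant between $0^\circ$ and $90^\circ$. Earlier, Spedalieri [7] had proposed rotational-invariant qudits made of radial modes with zero OAM. Diffraction attenuates such modes unequally, and this kind of imbalance is commonly handled by equalizing the losses [8,9].

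To our knowledge, the best possible alignment-free rate has not been determined. The capacity of lossy links is known when the parties share a frame [10], now also at finite energy and for many modes [11]. Two recent works reduce general two-way capacities to state distillation [12]. They offer another route to the weak form of our single-photon upper bound, but they do not treat misaligned or diffracting links.

In this work we find the alignment-free capacity in closed form, prove a strong converse, and construct a protocol that attains the capacity. Table I compares the result with the earlier encodings. The study is theoretical.

| Encoding | Near field, $D\to\infty$ | Far field, $D\to0$ |
|---|---|---|
| Hybrid qubit [3–6] | $1$ | $D^2/4$ |
| Radial qudit [7] | $\log(2\sqrt D/\pi)$ | $O(D^3\log(1/D))$ |
| Optimum, one photon | $\log(4\sqrt D/\pi)$ | $D^2/4$ |
| Optimum, up to $n$ photons | not determined here | $n\log(1+1/n)\,D^2/4$ |

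**Table I.** Highest secret-key rate per pulse, to leading order. The symbol $\log$ denotes base two throughout.

## II. Theoretical Framework

Alice and Bob have coaxial circular apertures of radii $r_A$ and $r_B$ at distance $\mathcal L$. At wavelength $\lambda$, set $D=(\pi r_Ar_B/\lambda\mathcal L)^2$ and $c=2\sqrt D$. Paraxial propagation preserves the circular polarization $\Lambda\in\{L,R\}$ and the OAM $m$. Up to rescaling and rotationally symmetric phases, it acts on the radial profile as

$$(T_mf)(y)=\int_0^1\sqrt{yu}\,J_{|m|}(yu)f(u)\,du,\qquad 0<y<c. \tag{1}$$

The singular functions of $T_m$ are the generalized prolate spheroidal functions [13]. The squared singular values $\eta_{0,m}\ge\eta_{1,m}\ge\dots>0$ are their transmissivities. We label a mode, and its image at Bob, by $\alpha=(\Lambda,m,p)$, where $p$ is the radial index. The transmissivities satisfy $\sum_\alpha\eta_\alpha=2D$.

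A rotation by $\theta$ multiplies a mode by $e^{-ij\theta}$, where $j=m+1$ for $L$ and $j=m-1$ for $R$. Every superposition within a sector

$$S_j=\{(L,j-1,p),\ (R,j+1,p):\ p\ge0\}$$

therefore acquires only a global phase. The hybrid qubit uses two states of $S_0$, and the radial qudit uses the $m=0$ part of $S_{\pm1}$.

For a set $S$ of at least two modes, let $C(S)$ be the unique positive root of

$$\sum_{\alpha\in S}2^{-C/\eta_\alpha}=1, \tag{2}$$

and write $C_j=C(S_j)$. The sum converges because $2^{-C/\eta}\le\eta/(C\ln2)$. Equation (2) has the form of Shannon's equation for symbols of unequal duration [14], with $1/\eta_\alpha$ as the duration.

A protocol sends $N$ pulses, each in one temporal mode and with at most $n$ photons. It may use quantum memories and unlimited authenticated two-way communication between pulses. Each pulse suffers an arbitrary rotation and an arbitrary optical phase shift. The phase shift is irrelevant for sources without photon-number coherence. We require that:

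- the $\ell$-bit key is $\varepsilon_s$-secure, in trace distance, against every attack;
- the protocol aborts with probability at most $\varepsilon_a$ on the honest link, for every sequence of angles and phases.

Put $\varepsilon=\varepsilon_s+\varepsilon_a$. The alignment-free capacity $K_n$ is the supremum of the rates $\ell/N$ achievable with $\varepsilon\to0$.

Averaging over uniform angles and phases is equivalent to measuring the total angular momentum and the photon number [15]. Let $\mathbf x$ and $\mathbf y$ be the emitted and received occupation patterns. The averaged link has the isometry

$$V|\mathbf x\rangle=\sum_{\mathbf y\le\mathbf x}\sqrt{P(\mathbf y|\mathbf x)}\;|\mathbf y\rangle_B\,|\mathbf x-\mathbf y,[\mathbf y]\rangle_F , \tag{3}$$

$$P(\mathbf y|\mathbf x)=\prod_\alpha\binom{x_\alpha}{y_\alpha}\eta_\alpha^{y_\alpha}(1-\eta_\alpha)^{x_\alpha-y_\alpha}.$$

Here the *class* $[\mathbf y]$ is the pair formed by the photon number and the total $j$ of $\mathbf y$. An eavesdropper, Eve, can implement $V$ and keep $F$. Under this attack the protocol aborts with probability at most $\varepsilon_a$, so its output is $\varepsilon$-close to an ideal key.

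We use the following known fact [16]. Dilate all local operations and copy all messages to Eve, so that the final state $\Psi$ is pure. If the key is $\varepsilon$-close to ideal, there is a projector $\Gamma$ on the systems of Alice and Bob such that

$$\|\Gamma\Psi\|\ge1-\varepsilon,\qquad \operatorname{Tr}\Gamma\sigma\le2^{-\ell}\ \text{ for all separable states }\sigma. \tag{4}$$

## III. Protocol and platform

Choose a set $S$ of $d\ge2$ modes from one sector and label them $\alpha=1,\dots,d$. Define

$$q_\alpha=2^{-C(S)/\eta_\alpha},\qquad Y=\Big(\sum_\alpha q_\alpha/\eta_\alpha\Big)^{-1},\qquad w_\alpha=Yq_\alpha/\eta_\alpha. \tag{5}$$

Both $q$ and $w$ are probability distributions. With $\omega=e^{2\pi i/d}$ and $k=0,\dots,d-1$, let

$$|\phi_k\rangle=\sum_\alpha\sqrt{q_\alpha}\,\omega^{-\alpha k}|\alpha\rangle .$$

Complete each $|\phi_k\rangle$ to an orthonormal basis $\{|\phi_{k,r}\rangle\}_{r=0}^{d-1}$, with $\phi_{k,0}=\phi_k$. Fix $\gamma,\mu\in(0,1)$, an integer $t\ge0$ and a threshold $G$. Set $g(\alpha)=-\log[\mu+(1-\mu)q_\alpha]$.

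1. With probability $1-\gamma$, Alice sends $|\alpha\rangle$, drawn according to $w$. Otherwise she draws $k$ uniformly and sends the normalized version of $|\chi_{k,r}\rangle=\sum_\alpha\sqrt{w_\alpha}\langle\phi_{k,r}|\alpha\rangle|\alpha\rangle$. She chooses $r$ with probability $\|\chi_{k,r}\|^2$.
2. With probability $1-\gamma$, Bob measures $\alpha$. Otherwise he measures in the Fourier basis $d^{-1/2}\sum_\alpha\omega^{\alpha k'}|\alpha\rangle$ and obtains $k'$.
3. After the last pulse they announce the detections, the choice of option, and the values $k,r,k'$. A detected pulse is a *key round* if both chose the first option. It is a *test round* if both chose the second and $k=k'$. A test round with $r\neq0$ is an error.
4. They abort if there are more than $t$ errors, or if Alice's key-round symbols $z_1,z_2,\dots$ satisfy $\sum_i g(z_i)<G$.
5. Alice sends a syndrome and a verification hash, of fixed total length $\mathrm{leak}$. If verification succeeds, they apply two-universal hashing to obtain $\ell$ bits.

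For equal transmissivities this is essentially $d$-dimensional BB84 [17]. For unequal ones, it keeps the imbalance of the received symbols and adapts the test states to it.

A Q-plate maps zero-OAM light with arbitrary radial profiles into $S_0$, and an additional spiral phase plate maps $S_0$ into $S_1$. Compared with Ref. [6], the platform thus needs radial shaping at Alice and a radial mode sorter at Bob. We take the mode converters to be lossless. A mode-independent efficiency simply multiplies the root of Eq. (2).

The security proof makes three assumptions:

- The pulses have no photon-number coherence, their photon numbers are independent of Alice's settings, and their one-photon components are the states above.
- The number of multiphoton pulses exceeds $N_m$ with probability at most $\varepsilon_m$.
- Bob's receiver acts independently on each pulse, and whether it clicks does not depend on his setting. It is otherwise uncharacterized.

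## IV. Results

### A. Security and rate of the protocol

**Theorem 1.** *Let $W\ge0$ be an integer and $g_{\max}=\max_\alpha g(\alpha)$. Define*

$$\beta=\frac{\gamma^2}{\gamma^2+d(1-\gamma)^2},\qquad \varepsilon_{pe}=\Pr[\mathrm{Bin}(W+t+1,\beta)\le t].$$

*If*

$$\ell\le G-N_mg_{\max}-W\log\frac1\mu-\mathrm{leak}-2\log\frac1{\varepsilon_{pa}}, \tag{6}$$

*then the key is $(2\sqrt{\varepsilon_{pe}+\varepsilon_m}+\varepsilon_{pa})$-secret against general attacks.*

A verification hash of length $\lceil\log(1/\varepsilon_c)\rceil$ makes the key $\varepsilon_c$-correct. The proof adapts the tagging and phase-error methods [18] to a nonuniform key.

*Proof.* Tag the multiphoton pulses and give their settings to Eve. Replace each vacuum pulse by a flagged single photon, which Eve may discard. For each untagged pulse, Alice can equivalently prepare $\sum_\alpha\sqrt{w_\alpha}|\alpha\rangle_A|\alpha\rangle$ and measure $A$ later, in the basis $\{|\alpha\rangle\}$ or $\{|\phi_{k,r}\rangle\}$. Bob can first determine whether a click occurs and then choose his setting. Dilate his test measurement to projectors $X_k$ and define the projector

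$$Q=\sum_k(1-|\phi_k\rangle\langle\phi_k|)\otimes X_k .$$

Suppose that $Q$ were measured in the key rounds. For an untagged detected pulse, an error in a test round would have POVM element $(\gamma^2/d)Q$, and an error in a key round $(1-\gamma)^2Q$. The same holds for non-errors with $1-Q$. This is equivalent to measuring $Q$ everywhere and then labelling the rounds independently.

Each error in a test or key round is therefore labelled "test" with probability $\beta$. Having at most $t$ test errors and more than $W$ key errors requires at most $t$ test labels among the first $W+t+1$ such labels. This has probability at most $\varepsilon_{pe}$.

Let $\Psi$ be the purified state just before the key rounds are measured, restricted to the branches with at most $t$ errors. Let $\Pi$ project onto at most $W$ errors in the untagged key rounds. Obtain $\Psi'$ by applying $\Pi$ and deleting the branches with more than $N_m$ tags. Then $\|\Psi-\Psi'\|^2\le\varepsilon_{pe}+\varepsilon_m$.

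Fix a branch, including its tagged symbols. On the untagged key rounds,

$$\Pi\le\mu^{-W}\bigotimes_i(1-Q_i+\mu Q_i),\qquad {}_A\langle\alpha|(1-Q+\mu Q)|\alpha\rangle_A=2^{-g(\alpha)}\,1_B .$$

Let $P_z$ project onto Alice's untagged string $z$. If $z$ passes step 4, then

$$\|\Pi P_z\Pi\|=\|P_z\Pi P_z\|\le2^{-H},\qquad H=G-N_mg_{\max}-W\log(1/\mu).$$

Any measurement $\{E_z\}$ of Eve commutes with $\Pi$. Summing over the passing strings and over the branches gives

$$\sum_z\langle\Psi'|P_z\otimes E_z|\Psi'\rangle\le2^{-H}.$$

Step 5 multiplies this guessing probability by at most $2^{\mathrm{leak}}$, and a further abort cannot increase it. The leftover hash lemma [19] bounds the distance from an ideal key by $\frac12\sqrt{2^\ell p_{\rm guess}}$, which is at most $\varepsilon_{pa}$. Replacing $\Psi'$ by $\Psi$ adds at most $2\|\Psi-\Psi'\|$. ∎

Consider now single photons on the honest link, with any sequence of angles. A photon arrives with probability $\sum_\alpha w_\alpha\eta_\alpha=Y$, and the key symbols agree and have distribution $q$. The amplitude for $\chi_{k,r}$ to give the outcome $k'$ has modulus $\sqrt{Y/d}\,|\langle\phi_{k,r}|\phi_{k'}\rangle|$, so there are no errors.

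Take $t=0$, $\gamma=\mu=N^{-1/3}$, $W=\lceil\beta^{-1}\ln N\rceil$ and

$$G=N(1-\gamma)^2Y\sum_\alpha q_\alpha g(\alpha)-N^{2/3}.$$

Then $\varepsilon_{pe}\le1/N$, and the abort probability vanishes by Hoeffding's inequality. Equation (5) gives $-Y\sum_\alpha q_\alpha\log q_\alpha=C(S)$. With $\varepsilon_{pa}=\varepsilon_c=1/N$ we obtain

$$\ell=N\,C(S)-O(N^{2/3}\log^2N). \tag{7}$$

Theorem 1 also applies to noisy data. For the hybrid qubit with error rate $e$ in both bases and no multiphoton pulses, the choice $\mu=e/(1-e)$ recovers the BB84 fraction $1-2h_2(e)$, where $h_2$ is the binary entropy.

### B. The alignment-free capacity

**Theorem 2.** *The single-photon capacity is*

$$K_1=\max\{C_0,C_1\}. \tag{8}$$

*Moreover, for every $R>K_1$ there is $s>0$ such that all single-photon protocols with $\varepsilon<1$ satisfy*

$$\ell\le NR+2\Big(1+\frac1s\Big)\log\frac1{1-\varepsilon}.$$

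Thus $\varepsilon$ approaches one exponentially at any rate above $K_1$. The upper bound rests on a lemma that we also need for multiphoton pulses. Comparison with entanglement-breaking maps and complex interpolation were used for key capacities in Ref. [20]. Here we interpolate the amplitudes of the isometry itself.

We say that a map is *dominated* by another if the second minus the first is completely positive.

**Lemma.** *Choose weights $0<q(\mathbf x,\mathbf y)\le1$. Let $V(\xi)$ be Eq. (3) with each amplitude multiplied by $q(\mathbf x,\mathbf y)^{\xi/2}$. Suppose that, for $\operatorname{Re}\xi=1$, the map $\rho\mapsto\operatorname{Tr}_FV(\xi)\rho V(\xi)^\dagger$ is dominated by a measure-and-prepare channel. Then, for $s>0$,*

$$\ell\le\frac Ns\log M_s+2\Big(1+\frac1s\Big)\log\frac1{1-\varepsilon},\qquad M_s=\sup_{\mathbf x}\sum_{\mathbf y}P(\mathbf y|\mathbf x)\,q(\mathbf x,\mathbf y)^{-s}. \tag{9}$$

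*Proof.* Assume $M_s<\infty$. Different patterns $\mathbf x$ have orthogonal images, so $\|V(\xi)\|^2\le M_s$ on the strip $-s\le\operatorname{Re}\xi\le1$. Replace every use of $V$ in the dilated protocol by $V(\xi)$. The final vector $\Psi(\xi)$ is continuous on the strip and analytic inside it. It satisfies $\Psi(0)=\Psi$ and $\|\Psi(\xi)\|^2\le M_s^N$.

For $\operatorname{Re}\xi=1$, the reduced operator of Alice and Bob is bounded above by the output of the same protocol run over the measure-and-prepare channel. That output is separable, so Eq. (4) gives $\|\Gamma\Psi(\xi)\|^2\le2^{-\ell}$. Hadamard's three-lines theorem now yields

$$(1-\varepsilon)^2\le\|\Gamma\Psi(0)\|^2\le2^{-\ell s/(1+s)}M_s^{N/(1+s)},$$

which is Eq. (9). ∎

To verify the domination hypothesis, set $A_{\mathbf f,\mathbf y}=\sqrt{P(\mathbf y|\mathbf f+\mathbf y)}\,|\mathbf y\rangle\langle\mathbf f+\mathbf y|$. There is one Kraus operator $\sum_{\mathbf y}q^{\xi/2}A_{\mathbf f,\mathbf y}$ for each lost pattern $\mathbf f$ and each class, the sum running over that class. By the Cauchy–Schwarz inequality, for any operators $A_i$ and any $\sum_i|c_i|^2\le1$,

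$$\rho\mapsto\Big(\sum_ic_iA_i\Big)\rho\Big(\sum_ic_iA_i\Big)^\dagger\quad\text{is dominated by}\quad\rho\mapsto\sum_iA_i\rho A_i^\dagger. \tag{10}$$

It therefore suffices that the weights in each class sum to at most one. The dominating channel then measures $\mathbf x$ and prepares $\mathbf y$ with probability $P(\mathbf y|\mathbf x)$.

*Proof of Theorem 2.* By monotone convergence, $C(S)\to C_j$ as the finite set $S$ grows to $S_j$. Equation (7) therefore gives $K_1\ge\sup_jC_j$.

For the converse, let $R>\sup_jC_j$, $\bar R=R\ln2$ and $0<s\le1$. Give weight one to the vacuum output. Give a photon received in mode $\alpha$ the weight

$$q_\alpha=(1+s\bar R/\eta_\alpha)^{-1/s}.$$

Then $1-\eta_\alpha+\eta_\alpha q_\alpha^{-s}=1+s\bar R$ for every mode, so $s^{-1}\log M_s\le R$.

Bernoulli's inequality gives $q_\alpha\le\eta_\alpha/\bar R$. Since the transmissivities are summable, all but finitely many sectors satisfy $\sum_{\alpha\in S_j}q_\alpha\le1$ for every $s\le1$. In each remaining sector, dominated convergence gives

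$$\lim_{s\to0}\sum_{\alpha\in S_j}q_\alpha=\sum_{\alpha\in S_j}2^{-R/\eta_\alpha}<1 .$$

The Lemma therefore applies for small enough $s$.

It remains to locate the supremum. For $m\ge0$, the operator $T_mT_m^\dagger$ has kernel

$$B_m(y,y')=\sqrt{yy'}\int_0^1J_m(yu)J_m(y'u)\,u\,du .$$

The recurrences $J_{\nu\mp1}(u)=(\nu/u)J_\nu(u)\pm J'_\nu(u)$ with $\nu=m+1$ imply

$$u\big[J_m(yu)J_m(y'u)-J_{m+2}(yu)J_{m+2}(y'u)\big]=\frac{2\nu}{yy'}\frac{d}{du}\big[J_\nu(yu)J_\nu(y'u)\big].$$

Hence $B_m-B_{m+2}=2\nu J_\nu(y)J_\nu(y')/\sqrt{yy'}$ is a positive kernel, and $\eta_{p,m+2}\le\eta_{p,m}$. The root of Eq. (2) increases with each transmissivity. It follows that $C_2\le C_0$ and $C_{j+2}\le C_j$ for $j\ge1$. Finally, $C_{-j}=C_j$. ∎

The same proof applies when Alice is restricted to a subset of the modes. The radial qudit thus has capacity $C_{\rm rad}$, the root of Eq. (2) for the $m=0$ modes of one polarization. A hybrid qubit is transmitted with probability at most $\eta_{0,1}$, whatever its radial profile, so its best rate is $\eta_{0,1}$. Adding modes strictly increases the root, and therefore

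$$K_1>\max\{\eta_{0,1},\,C_{\rm rad}\}\qquad\text{for every }D>0. \tag{11}$$

As an illustration, consider soft Gaussian apertures, for which $\eta_{p,m}=\kappa^{2p+|m|+1}$ and $D=\kappa/(1-\kappa)^2$ [21]. These transmissivities are summable and decrease with $|m|$, so Theorem 2 holds unchanged. At $\kappa=0.8$, that is $D=20$, substitution in Eq. (2) gives

$$\eta_{0,1}=0.64,\qquad C_{\rm rad}\approx0.87,\qquad C_0\approx1.13,\qquad C_1\approx1.16 .$$

The gain over the hybrid qubit is about 80%. The example also shows that the best sector need not be the one with zero total angular momentum.

### C. Near field

**Theorem 3.** *For circular apertures and $D\to\infty$,*

$$2^{K_1}=\frac4\pi\sqrt D+O(\log^2D),\qquad 2^{C_{\rm rad}}=\frac2\pi\sqrt D+O(\log^2D).$$

*Proof.* We use Landau's trace method, which was applied to the Hankel transform in Ref. [22]. Let $m\in\{0,1,2\}$. The Bessel asymptotics give

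$$uJ_m(u)^2=\frac2\pi\cos^2\Big(u-\frac{m\pi}2-\frac\pi4\Big)+O\Big(\frac1{1+u}\Big).$$

Therefore

$$\sum_p\eta_{p,m}=\int_0^c\frac{dy}y\int_0^yuJ_m(u)^2\,du=\frac c\pi+O(\log^2c).$$

Lommel's integral reads

$$B_m(y,y')=\sqrt{yy'}\,\frac{yJ_{m+1}(y)J_m(y')-y'J_m(y)J_{m+1}(y')}{y^2-y'^2}.$$

The functions $\sqrt uJ_m(u)$ and $\sqrt uJ_{m+1}(u)$ are bounded. This formula and the definition of $B_m$ thus give $B_m=O(\min\{1,|y-y'|^{-1}\})$. On the whole half-line $B_m$ is a projection, because the Hankel transform is unitary. Hence

$$\sum_p\eta_{p,m}(1-\eta_{p,m})=\int_0^cdy\int_c^\infty dy'\,B_m(y,y')^2=O(\log c).$$

For a set of modes with root $C$, put $\bar C=C\ln2$ and $u_\alpha=1/\eta_\alpha-1$. Equation (2) becomes $2^C=\sum_\alpha e^{-\bar Cu_\alpha}$. The inequality $(1+u)^2e^{-\bar Cu}\ge1-\bar Cu$ gives

$$2^C\ge\sum_\alpha\eta_\alpha-(1+\bar C)\sum_\alpha\eta_\alpha(1-\eta_\alpha).$$

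If $\bar C\ge1$, then $e^{-\bar Cu}\le1/(1+u)$ gives $2^C\le\sum_\alpha\eta_\alpha$. For the sets considered here we thus have $\bar C=O(\log c)$ and $2^C=\sum_\alpha\eta_\alpha+O(\log^2c)$. Each of $S_0$ and $S_1$ contains two radial families, and the radial qudit contains one. ∎

The advantage over the hybrid qubit grows without bound. The advantage over the radial qudit tends to one bit per photon.

### D. Far field

At long distance, an aligned polarization qubit has transmissivity close to $D$. The next result shows that this linear scaling cannot be retained without alignment, even with multiphoton pulses.

**Theorem 4.** *For circular apertures, fixed $n\ge1$ and $D\to0$,*

$$K_n=n\log\Big(1+\frac1n\Big)\frac{D^2}4+O\Big(D^3\log\frac1D\Big). \tag{12}$$

*Proof. Spectrum.* For $m\ge0$, the bound $|J_m(u)|\le(u/2)^m/m!$ gives

$$\sum_p\eta_{p,m}\le\frac{D^{m+1}}{[(m+1)!]^2}.$$

For $m=0,1$, the leading term of $J_m$ defines a rank-one operator whose squared norm equals this bound. The remainder has squared Hilbert–Schmidt norm $O(D^{m+3})$. The modes therefore fall into three groups:

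- two *fundamental* modes ($m=p=0$), with transmissivity at most $D$;
- four *vortex* modes ($|m|=1$, $p=0$), with transmissivity $\eta=D^2/4+O(D^3)$;
- all other modes, with total transmissivity $O(D^3)$.

Call $a$ and $b$ the two vortex modes with $j=0$.

*Lower bound.* We use a code of fixed photon number, as done against dephasing in Ref. [23]. Alice sends half of a maximally entangled state on the $(n+1)$-dimensional space of $n$ photons in $a$ and $b$. Rotations act trivially on this space. Bob keeps the pulses in which exactly one photon arrives, which happens with probability $n\eta(1-\eta)^{n-1}$ for every input.

In the retained state, Alice's entropy is $\log(n+1)$. The joint entropy is at most $\log n$, because the environment holds $n-1$ photons in two modes. The hashing inequality [24] then yields at least $\log(1+1/n)$ ebits per retained pulse. Teleporting the signals of Sec. III with $d=2$ through these ebits gives a key at the same rate, secure by Theorem 1.

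*Upper bound.* Put $\delta=D^3$, $\nu=x_a+x_b$ and $\eta^{\mathbf y}=\prod_\alpha\eta_\alpha^{y_\alpha}$. Apply the Lemma with the following weights.

| Type | Received pattern $\mathbf y$ | Weight |
|---|---|---|
| (i) | vacuum | $1$ |
| (ii) | one photon, in $a$ or $b$ | $(1-\delta)\nu/(\nu+1)$ |
| (iii) | fundamental photons only, or a single vortex photon with $j=\pm2$ | $1-\delta$ |
| (iv) | any other | $\delta\,\eta^{\mathbf y}$ |

For small $D$ we have $\sum_{\mathbf y\ne0}\eta^{\mathbf y}\le\prod_\alpha(1-\eta_\alpha)^{-1}-1\le1$. A pattern of fundamental photons is determined by its class, and a single fundamental photon has $j=\pm1$. Each class therefore contains at most one pattern of type (iii). Hence the weights sum to at most one in every class except $(1,0)$.

The class $(1,0)$ contains only types (ii) and (iv). Here $\nu=f_a+f_b+1$ for type (ii) is fixed by the lost pattern $\mathbf f$. Apply Eq. (10), treating $A_{\mathbf f}=A_{\mathbf f,a}+A_{\mathbf f,b}$ as a single term. Besides the measure-and-prepare terms of type (iv), this leaves the maps

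$$\rho\mapsto\frac\nu{\nu+1}A_{\mathbf f}\rho A_{\mathbf f}^\dagger .$$

Sum these over all $\mathbf f$ with a given $\nu$ and given occupations of the other modes. The result projects onto the corresponding input subspace and applies $\frac{\nu}{\nu+1}\mathcal R_\nu$, multiplied by the probability of a type (ii) arrival. Here $\mathcal R_\nu$ is the channel that keeps one of the $\nu$ photons:

$$\nu\mathcal R_\nu(\rho)=\sum_{y,y'\in\{a,b\}}\operatorname{Tr}(\hat y\rho\hat y'^\dagger)\,|y\rangle\langle y'| ,$$

where hats denote annihilation operators.

The state-estimation channel, which is measure-and-prepare, is [25]

$$\mathcal M_\nu(\rho)=(\nu+1)\int d\varphi\,\langle\varphi^{\otimes\nu}|\rho|\varphi^{\otimes\nu}\rangle\,|\varphi\rangle\langle\varphi|=\frac{\nu\mathcal R_\nu(\rho)+(\operatorname{Tr}\rho)\,1}{\nu+2},$$

with $d\varphi$ the uniform probability measure on pure qubit states. Set $U=|a\rangle\otimes\hat b^\dagger-|b\rangle\otimes\hat a^\dagger$. Comparing the four matrix entries gives

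$$\mathcal M_\nu(\rho)-\frac\nu{\nu+1}\mathcal R_\nu(\rho)=\frac{\operatorname{Tr}_2\,U\rho U^\dagger}{(\nu+1)(\nu+2)},$$

where $\operatorname{Tr}_2$ traces out the second tensor factor. The right side is completely positive, so $\mathcal M_\nu$ dominates $\frac\nu{\nu+1}\mathcal R_\nu$. Each dominating term has the same trace as the corresponding part of the true channel. Together they form a measure-and-prepare channel, as the Lemma requires.

We now bound $M_s-1=\sup_{\mathbf x}\sum_{\mathbf y}P(\mathbf y|\mathbf x)(q^{-s}-1)$. Type (ii) occurs with probability at most $\nu\eta$, and type (iii) with probability at most one.

A pattern of type (iv) either contains a photon of the third group, or contains a vortex photon together with another photon. In both cases $\eta^{\mathbf y}\le h$, where $h$ is a constant multiple of $D^3$. Moreover, $P(\mathbf y|\mathbf x)\le\eta^{\mathbf y}\prod_\alpha\binom{x_\alpha}{y_\alpha}$, and the binomial factors sum to at most $2^n$. The function $u[(\delta u)^{-s}-1]$ increases on $(0,h]$ when $s\le1/2$ and $\delta h\le e^{-2}$. Type (iv) thus contributes at most $2^nh[(\delta h)^{-s}-1]$.

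Letting first $N\to\infty$ and then $s\to0$ in Eq. (9), we obtain

$$K_n\le\eta\max_{1\le\nu\le n}\nu\log\Big(1+\frac1\nu\Big)+O(\delta)+2^nh\log\frac1{\delta h}.$$

The maximum is attained at $\nu=n$, which proves Eq. (12). ∎

If only $m=0$ modes are used, type (ii) never occurs, and the same estimate gives $C_{\rm rad}=O(D^3\log(1/D))$. Since $n\log(1+1/n)<\log e$, Theorem 4 also gives

$$\lim_{D\to0}\frac{K_1}{K_n}>\ln2\approx0.69\qquad\text{for every }n.$$

## V. Conclusions

We have determined the secret-key capacity of alignment-free single-photon communication between circular apertures. It is attained by a prepare-and-measure protocol within one sector of total angular momentum, $j=0$ or $j=\pm1$. The protocol is exactly invariant under arbitrary time-dependent rotations, and its finite-key bound includes noise and multiphoton emission. No single-photon protocol in this model can exceed its rate, even with quantum memories and feedback.

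In the near field, the protocol raises the one bit per photon of the hybrid qubit to $\frac12\log D+\log(4/\pi)+o(1)$ bits. In the far field, the hybrid qubit with an optimized radial profile is asymptotically optimal among single-photon encodings. Its quadratic diffraction loss is then unavoidable for every source of bounded photon number, and multiphoton pulses gain less than a factor $\log e\approx1.44$.

The capacity results assume one temporal mode per pulse and no turbulence or pointing error. They do not constrain time-bin encodings, or schemes that rely on a slowly varying angle. Theorem 1 makes no assumption about the channel and so remains valid in turbulence. The capacity of turbulent links, and the multiphoton capacity outside the far field, are left open.
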